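# On the relativistic cross sections of stimulated bremsstrahlung to all orders in the electrostatic potential in a strong low-frequency wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiphoton amplitudes for scattering of a Dirac particle by a short-range potential of any strength, in a plane wave of any intensity and polarization, are represented by a series that converges at low frequency $\omega$. A relativistic Kroll–Watson formula is deduced with a root-mean-square error $O(\omega)$, and this order is shown to be the best possible. Beyond the kinematic limits of a single collision, the momentum-averaged cross section is asymptotic to $\omega^2$ times an explicit integral of two exact elastic amplitudes.

## I. INTRODUCTION

In Ref. [1] the cross sections of stimulated bremsstrahlung (SB) of a Dirac particle were considered for an arbitrary electrostatic potential and an arbitrarily polarized electromagnetic (EM) wave. Final formulas were reached there in the first Born approximation. They do not apply to a strong potential, for which the Born series may diverge.

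The Born theory of SB goes back to Bunkin and Fedorov [2] and to Denisov and Fedorov [3]; see also [4]. Kroll and Watson [5] expressed the nonrelativistic low-frequency cross sections through the exact elastic amplitude, and relativistic generalizations were given in [6,7]. The wave can also return the scattered particle to the target, which produces a second plateau in the spectrum [8]. The work closest to the present one is that of Flegel *et al.* [9]. They obtained the direct and rescattering amplitudes for elliptic polarization by the saddle-point method in the nonrelativistic effective-range model. To our knowledge, none of these low-frequency formulas has been proved with a remainder estimate, and the plateau has not been obtained for a Dirac particle in a general potential.

Three results are proved below, without expansion in the potential or the intensity and without the dipole approximation. The first is a convergent series for the exact amplitudes, Eqs. (2.11) and (2.14). The second is the Kroll–Watson formula with an error bound of optimal order, Eqs. (3.10) and (4.2). The third is the plateau cross section, Eq. (3.14). We use the one-particle Dirac theory and a bounded, exponentially decreasing potential, so a point nucleus and an unscreened Coulomb tail are not covered. The constants are not evaluated numerically.

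The series is constructed in Sec. II, and its low-frequency behavior is found in Sec. III. Section IV treats the screened Coulomb potential. The required properties of the Volkov propagator are derived in the Appendix.

## II. MULTIPHOTON CROSS SECTIONS TO ALL ORDERS IN THE POTENTIAL

Put $\hbar=c=1$ and $\mathbf a(\varphi)=e\mathbf A(\varphi)$, $\varphi=\omega(t-z)$. Here $\mathbf a$ is any real transverse trigonometric polynomial of degree $d$ with zero mean. The intensity parameter $K=\max|\mathbf a|/m$ is arbitrary. We keep $\mathbf a(\varphi)$ and the potential $U$ fixed, and $C,c$ denote positive constants independent of $\omega$. After the gauge transformation $\Psi\to e^{-i\mathbf a\cdot\mathbf r}\Psi$ the Dirac equation reads

$$
i\partial_t\Psi=(H_0+U+W)\Psi,\qquad W=\omega\,(\mathbf a'(\varphi)\cdot\mathbf r)(1-\alpha_z),\tag{2.1}
$$

where $H_0=-i\boldsymbol\alpha\cdot\nabla+\beta m$.

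We assume that $U$ is real, continuous and exponentially decreasing, and that $H=H_0+U$ has no eigenvalues with $|E|\ge m$ and no resonances at $E=\pm m$. Bound states are allowed.

Let $w=(1+r^2)^{1/2}$, and let $X_\pm$ be the spaces with norms $\|e^{\pm\kappa w}\psi\|_{L^2}$, where $\kappa>0$ is small and fixed. Sources are measured in $X_+$ and waves in $X_-$. By its explicit kernel, $R_0(E)=(E+i0-H_0)^{-1}:X_+\to X_-$ is norm-continuous for real $E$ and analytic for $E>m$.

We use Theorem 1.2 of Ref. [10]: for a real continuous $U=O(w^{-2-\epsilon})$ with regular thresholds, the operator $w^{-\nu}(E+i0-H)^{-1}w^{-\nu}$, $\nu>1$, is bounded uniformly in $|E|>m$. Hence $(1-UR_0)^{-1}=1+U(E+i0-H)^{-1}$ is uniformly bounded on $X_+$. By continuity it remains so for $|E|\ge m-3\delta$, with some $0<\delta<m/3$. The field-free operator

$$
T(E)=[1-UR_0(E)]^{-1}U\tag{2.2}
$$

is therefore bounded and continuous on this set, and smooth for $E>m$. The eigenvalues of $H$ lie in $|E|<m-3\delta$. They are finite in number, and their eigenfunctions decrease exponentially. Let $P$ be the projector on these eigenfunctions.

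A particle with free momentum $p$ and $\lambda=p_0-p_z$ has in the wave the kinetic energy and momentum

$$
\varepsilon_p(\varphi)=\frac{\lambda^2+m^2+(\mathbf p_\perp-\mathbf a)^2}{2\lambda},\qquad
\boldsymbol\pi_p(\varphi)=(\mathbf p_\perp-\mathbf a,\ \varepsilon_p-\lambda).
$$

Their averages over a period, denoted by $\langle\cdot\rangle$, form the quasimomentum $(\Pi_0,\boldsymbol\Pi)$. The invariant measure is

$$
d\mu(p)=d\lambda\,d^2p_\perp/\lambda=d^3\pi_p/\varepsilon_p=d^3\Pi/\Pi_0 .
$$

Put $S_p(\varphi)=\int_0^\varphi\varepsilon_p\,d\varphi$ and $u_p(\varphi)=[1+N(\mathbf a)/2\lambda]u_p$, where $N(\mathbf a)=-(1+\alpha_z)\boldsymbol\alpha\cdot\mathbf a$ and $\bar u_pu_p=2m$. Spin indices are suppressed. The Volkov function is

$$
\Psi_p=u_p(\varphi)\,e^{i(\mathbf p_\perp-\mathbf a)\cdot\mathbf r-i\lambda z-iS_p(\varphi)/\omega}
=e^{-iS_p(\vartheta)/\omega}\phi_p(\vartheta;\omega),\qquad \vartheta=\omega t.\tag{2.3}
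$$

As an element of $X_-$, $\phi_p(\vartheta;\omega)$ is periodic in $\vartheta$ and smooth in $p,\vartheta,\omega$. At $\omega=0$ it is the plane wave $\phi_p(\vartheta)=u_p(\vartheta)e^{i\boldsymbol\pi_p(\vartheta)\cdot\mathbf r}$.

The sources and waves below have the form $\sum_l\Phi_le^{-iE_lt}$ with $E_l=\Pi_0+l\omega$, and their norms are root mean squares over a period. An operator function of $E$ acts on each harmonic at $E=E_l$. Let $\mathcal U$ be the propagator of $H_0+W$, and set

$$
(G\Phi)(t)=-i\int_0^\infty e^{-\eta s}\,\mathcal U(t,t-s)\Phi(t-s)\,ds .
$$

The same formula defines $G_0$ for $H_0$ and $\mathcal G$ for $H+W$. The scattering state solves $\Psi=\Psi_p+G\Phi$, $\Phi=U\Psi$, in the limit $\eta\to+0$. This limit is understood unless stated otherwise. The amplitude, a $2\times2$ spin matrix, and the unpolarized cross section are

$$
f_n[\Phi]=-\frac1{4\pi}\langle(\Psi_{p'},\Phi)\rangle,\qquad
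\frac{d\sigma^{(n)}}{d\Omega}=\frac{|\boldsymbol\Pi'|}{|\boldsymbol\Pi|}|f_n|^2,\qquad \Pi_0'=\Pi_0+n\omega.\tag{2.4}
$$

Here $(\cdot,\cdot)$ is the spatial scalar product and $|f|^2=\frac12\mathrm{Sp}\,f^\dagger f$. Errors are measured in the norm

$$
\|f\|^2=\sum_n|\boldsymbol\Pi'|\int|f_n|^2d\Omega .
$$

For two phases $\vartheta'$ and $\vartheta=\vartheta'+\xi$, let a bar denote the mean over $[\vartheta',\vartheta]$, and introduce the Kibble mass [11]

$$
M^2(\vartheta,\vartheta')=m^2+\overline{\mathbf a^2}-\bar{\mathbf a}^2 .\tag{2.5}
$$

Let $q$ be the momentum with $\lambda=M$ and $\mathbf q_\perp=\bar{\mathbf a}$. The mean of $\boldsymbol\pi_q$ over the interval vanishes, so $q$ describes the orbit that leaves the origin at $\vartheta'$ and returns at $\vartheta$. Differentiation of $\xi^2M^2$ gives

$$
\partial_\vartheta(\xi M)=\varepsilon_q(\vartheta),\qquad
\partial_{\vartheta'}(\xi M)=-\varepsilon_q(\vartheta').\tag{2.6}
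$$

Also $0\le M-m\le C\xi^2$. From $m\le M\le m\sqrt{1+K^2}$ and $|\mathbf a-\bar{\mathbf a}|\le2mK$ we get $m\le\varepsilon_q\le m(1+2K^2)$.

It is shown in the Appendix that for $0\le\omega\le1$, as an operator from $X_+$ to $X_-$,

$$
-i\,\mathcal U(t,t-s)=\sum_\pm s^{-3/2}e^{\mp isM}B_\pm(\vartheta,\xi,s)+\mathcal R(\vartheta,s,\omega),\qquad \xi=\omega s.\tag{2.7}
$$

The operators $B_\pm$ vanish for $s\le4$, and all $\partial_\xi^j(s\partial_s)^kB_\pm$ are bounded for $0\le\xi\le s$. The remainder obeys $\|\partial_\omega^k\mathcal R\|\le Ce^{-cs}$ for $k\le2$. At $\omega=0$, Eq. (2.7) represents $-ie^{-isH_0}$. Finally, at fixed $\xi$,

$$
\lim_{s\to\infty}B_+=B_\infty=-\frac{iM^{1/2}}{2(2\pi i)^{3/2}}\sum_{\rm spin}\phi_q(\vartheta)\phi_q^\dagger(\vartheta').\tag{2.8}
$$

Since $s^{-3/2}$ is integrable at infinity, $G$ has a norm limit as $\eta\to+0$, bounded uniformly in $\omega$. Subtracting the value of (2.7) at $\omega=0$ gives

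$$
\|G-G_0\|\le C\omega+C\int_1^\infty\min(1,\omega s+\omega^2s^3)\,s^{-3/2}ds\le C\omega^{1/3}.\tag{2.9}
$$

Estimates of sources carry over to amplitudes. Expand $\Phi$ in the Volkov functions of both signs of energy, which are orthogonal and complete [12]. For $\eta>0$ this gives $-\mathrm{Im}\langle(\Phi,G\Phi)\rangle$ as a sum of nonnegative terms. Those of positive energy are

$$
\sum_n\int\frac{d\mu(p')}{2(2\pi)^3}\,\frac{\eta\,|c_n(p')|^2}{(\Pi_0'-E_n)^2+\eta^2},
$$

where $c_n$ are the Fourier coefficients of $(\Psi_{p'},\Phi)$. They are continuous in $p'$. Fatou's lemma therefore yields, after averaging over the initial spin,

$$
\|f[\Phi]\|^2\le-\mathrm{Im}\langle(\Phi,G\Phi)\rangle\le C\|\Phi\|^2 .\tag{2.10}
$$

The bound-state poles of $T(E)$ prevent a direct expansion in $G-G_0$. To remove them, put $V=U-\Gamma$, where $\Gamma(E)=imP$ for $|E|\le m-2\delta$ and $\Gamma(E)=0$ otherwise. For $|E|\le m-\delta$ the operator $E-H_0-V$ has an inverse of norm at most $1/\delta$ in $L^2$. Hence $(1-VR_0)^{-1}$ and $\widetilde T=(1-VR_0)^{-1}V$ are bounded on the whole real axis, and $\widetilde T=T$ for $|E|>m-2\delta$.

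Since $1-VG=(1-VG_0)[1-\widetilde T(G-G_0)]$, Eq. (2.9) shows that $(1-VG)^{-1}$ is uniformly bounded for $\omega$ below some $\omega_0>0$. The source for the potential $V$ is then

$$
\widetilde\Phi=(1-VG)^{-1}V\Psi_p=\sum_{k=0}^\infty\big[\widetilde T(G-G_0)\big]^k\,\widetilde T\Psi_p .\tag{2.11}
$$

The term $k=0$ is an approximation of the impulse type (cf. [13]).

It remains to compare $\widetilde\Phi$ with $\Phi$. Let $p$ lie in a compact set. The wave $\widetilde\Psi=\Psi_p+G\widetilde\Phi$ is bounded in $X_-$, and its harmonics obey

$$
[E_l-H_0-V(E_l)]\widetilde\Psi_l=\sum_{|j|\le d}W_j\widetilde\Psi_{l-j},\qquad |W_j(\mathbf r)|\le C\omega w .
$$

We use the weight argument of Combes and Thomas [14]. Conjugation with $e^{bw}$, $0\le b\le2\kappa$, changes the operator on the left by $O(\kappa)$. For small $\kappa$ and $|E_l|\le m-\delta$, its inverse therefore still has norm at most $2/\delta$. For $k=0,\dots,L$ put

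$$
y_k=\max\big\{\|e^{-\kappa(1+k/L)w}\widetilde\Psi_l\|_{L^2}:\ |E_l|\le m-\delta-kd\omega\big\}.
$$

Then $y_0\le C$, and $we^{-\kappa w/L}\le L/\kappa$ gives $y_{k+1}\le C\omega L\,y_k$. Choose $L$ of order $1/\omega$ with $C\omega L\le1/2$ and $Ld\omega\le\delta$. Since the eigenfunctions decrease exponentially, we obtain

$$
\|\Gamma\widetilde\Psi\|\le Ce^{-2c_1/\omega},\qquad c_1>0.\tag{2.12}
$$

For $\eta>0$, subtraction of the two wave equations gives $\Psi-\widetilde\Psi=\mathcal G\Gamma\widetilde\Psi$. Together with $\Phi=V\Psi_p+VG\Phi+\Gamma\Psi$, this yields

$$
\Phi-\widetilde\Phi=(1-VG)^{-1}(\Gamma+\Gamma\mathcal G\Gamma)\widetilde\Psi .\tag{2.13}
$$

Let $\epsilon\in[0,\omega)$ be $\Pi_0$ modulo $\omega$. After removal of the factor $e^{-i\epsilon t}$, $\mathcal G$ is the resolvent at $\epsilon+i\eta$ of the self-adjoint quasienergy operator $H+W-i\partial_t$, which does not depend on $\epsilon$. Only $O(\omega^{-2})$ of its matrix elements, between fixed unit vectors, enter (2.13).

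Each such element is the Cauchy transform of a measure of total variation at most one. It has a finite boundary value for almost every $\epsilon$, and its modulus exceeds $y$ on a set of measure at most $C/y$ [15]. Take $y=e^{c_1/\omega}$, and call $p$ *resonant* if $\epsilon$ belongs to one of these exceptional sets. Equations (2.9)–(2.13) now give the first result.

*For $\omega<\omega_0$ the resonant momenta in a compact set have measure at most $Ce^{-c/\omega}$. For every other momentum in that set the exact amplitudes exist, and for every $L\ge1$*

$$
\Big\|f-\sum_{k=0}^{L-1}f\big[\{\widetilde T(G-G_0)\}^k\widetilde T\Psi_p\big]\Big\|\le C(C\omega^{1/3})^L+Ce^{-c/\omega}.\tag{2.14}
$$

*If $U$ has no bound states, there are no resonant momenta and the last term is absent.*

From now on resonant momenta are omitted, also from integrals over $p$.

## III. LOW-FREQUENCY CROSS SECTIONS OF DIRECT SCATTERING AND RESCATTERING

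Let $Q$ be a compact set of initial momenta for which $\boldsymbol\pi_p(\vartheta)$ never vanishes. This excludes only a curve in momentum space. Let $Q'$ be any compact set of final momenta, and let $\|\cdot\|_{Q'}$ be the norm restricted to $p'\in Q'$. Define

$$
j_p(\vartheta)=T(\varepsilon_p(\vartheta))\phi_p(\vartheta),\qquad
F(p',p;\vartheta)=-\frac1{4\pi}(\phi_{p'}(\vartheta),j_p(\vartheta)).\tag{3.1}
$$

On the energy shell $\varepsilon_{p'}(\vartheta)=\varepsilon_p(\vartheta)$, $F$ is the exact field-free elastic amplitude for $\boldsymbol\pi_p(\vartheta)\to\boldsymbol\pi_{p'}(\vartheta)$. For a smooth periodic matrix $b(p',p;\vartheta)$ we introduce the single-collision amplitude

$$
I_n[b]=\big\langle e^{i[S_{p'}(\vartheta)-S_p(\vartheta)]/\omega}\,b(p',p;\vartheta)\big\rangle .\tag{3.2}
$$

Two auxiliary relations will be used. First, with $M$ and $\bar{\mathbf a}$ taken between $\vartheta$ and $\vartheta+\omega s$,

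$$
\frac{S_p(\vartheta+\omega s)-S_p(\vartheta)}\omega=s\,\frac{\lambda^2+M^2+(\mathbf p_\perp-\bar{\mathbf a})^2}{2\lambda}.
$$

The coefficient of $s$ has a single critical point in $(\lambda,\mathbf p_\perp)$, where its Hessian is $M^{-1}$ times the unit matrix. The parameters $M,\bar{\mathbf a}$ range over a compact set. The stationary-phase estimate [16] thus gives, for $b$ supported in a fixed compact set,

$$
\Big|\int b(p)\,e^{i[S_p(\vartheta+\omega s)-S_p(\vartheta)]/\omega}d\mu(p)\Big|\le\frac{C\|b\|_{C^4}}{(1+|s|)^{3/2}} .\tag{3.3}
$$

Second, let $f_n=\langle g\rangle$, where $g(\vartheta+2\pi)=e^{2\pi i(\Pi_0'-\Pi_0)/\omega}g(\vartheta)$ for all $p'$, and let $\Theta(p',p)$ be smooth with compact support. Poisson summation of $\sum_n\delta(\Pi_0'-\Pi_0-n\omega)$ gives

$$
\sum_n|\boldsymbol\Pi'|\int\Theta|f_n|^2d\Omega=
\Big\langle\int\frac{ds}{2\pi}\int d\mu(p')\,\Theta\,\tfrac12\mathrm{Sp}\,g^\dagger(\vartheta)g(\vartheta+\omega s)\Big\rangle .\tag{3.4}
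$$

In our applications the $s$ integral converges absolutely by (3.3), which justifies the summation.

It follows that $\|I[b]\|_{Q'}\le C\|b\|_{C^4}$. If $b$ vanishes on the energy shell, then $b=(\varepsilon_{p'}-\varepsilon_p)b_1$ with smooth $b_1$, because $\nabla_p\varepsilon_p\ne0$. Integration by parts gives

$$
I[b]=i\omega I[\partial_\vartheta b_1],\qquad \|I[b]\|_{Q'}\le C\omega .\tag{3.5}
$$

We now apply $G$ to the trial source $\Phi^{(0)}=e^{-iS_p(\vartheta)/\omega}j_p(\vartheta)$. By (2.6), the phases of the two oscillating terms coming from (2.7) have the $s$ derivatives $\varepsilon_p(\vartheta')\mp\varepsilon_q(\vartheta')$. Since $\varepsilon_q(\vartheta')=m$ at $\xi=0$, both derivatives are bounded below by a positive constant for $\xi\le2\xi_0$, if $\xi_0$ is small. Let $h(\xi)$ be smooth, equal to zero for $\xi\le\xi_0$ and to one for $\xi\ge2\xi_0$. We split the two terms with $1-h$ and $h$.

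In the part with $1-h$, take out $e^{-iS_p(\vartheta)/\omega}$ and integrate by parts four times, using $d/ds=s^{-1}(s\partial_s+\xi\partial_\xi)$. The integrand becomes $O(s^{-11/2})$. Its phase is $s$ times a smooth function of $\xi$, so each derivative in $\omega$ costs at most $s^2$. This part, together with the contribution of $\mathcal R$, therefore has two bounded derivatives in $\omega$ down to $\omega=0$. Its value there is $R_0(\varepsilon_p)j_p$.

In the part with $h$, each term is $O(\omega^{1/2})$ by direct integration. For $B_-$ the phase is nowhere stationary, and one integration by parts gives $O(\omega^{3/2})$. The $B_+$ term is the returning wave

$$
Y=\omega\,\mathcal Y[h\xi^{-3/2}B_+],\qquad
\mathcal Y[B]=\omega^{-1/2}\int_0^\infty e^{-i[\xi M+S_p(\vartheta')]/\omega}B(\vartheta,\xi)\,j_p(\vartheta')\,d\xi ,\tag{3.6}
$$

where $B_+$ is taken at $s=\xi/\omega$. Thus

$$
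\Psi_p+G\Phi^{(0)}=e^{-iS_p/\omega}[\psi_p(\vartheta)+\omega r_p(\vartheta)]+Y+O(\omega^{3/2}).\tag{3.7}
$$

Here $r_p$ is bounded and periodic, and $\psi_p=\phi_p+R_0(\varepsilon_p)j_p$ is the field-free scattering state.

The operator $B$ in (3.6) does not depend on $p$. Write $\|\mathcal Y[B]\|^2$ as a double integral over $\xi_1,\xi_2$, and integrate it over $p$ with a smooth nonnegative weight equal to one on $Q$. By (3.3), the result is bounded by the quadratic form in $\|B(\vartheta,\xi)\|$ with the kernel $C\omega^{-1}(1+|\xi_1-\xi_2|/\omega)^{-3/2}$. The integral of this kernel does not depend on $\omega$, so Young's inequality gives

$$
\int_Q\|\mathcal Y[B]\|^2d\mu(p)\le C\Big\langle\int_0^\infty\|B\|^2d\xi\Big\rangle .\tag{3.8}
$$

Hence $Y=O(\omega)$ in the mean, that is, in $L^2(Q,d\mu)$. No assumption about caustics of the returning orbits is needed.

Since $P\psi_p=0$ and $U\psi_p=j_p$, we have $Ve^{-iS_p/\omega}\psi_p=\Phi^{(0)}$. Apply $V$ to (3.7) and use $(1-VG)^{-1}V=\widetilde T+O(\omega^{1/3})$. This gives

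$$
\widetilde\Phi-\Phi^{(0)}=[\widetilde T+O(\omega^{1/3})]\,[\omega e^{-iS_p/\omega}r_p+Y+O(\omega^{3/2})].\tag{3.9}
$$

Also $f[\Phi^{(0)}]=I[F+O(\omega)]$ by (2.3), with the remainder estimated in $C^4$. Combining (2.10), (2.13), (3.5) and (3.9), we reach the second result.

*Let $b$ be any smooth periodic matrix that coincides on the energy shell with the exact elastic amplitude. Then*

$$
\int_Q\|f-I[b]\|_{Q'}^2\,d\mu(p)\le C\omega^2,\qquad
\sup_{p\in Q}\|f-I[b]\|_{Q'}\le C\omega^{1/2}.\tag{3.10}
$$

If $\varepsilon_p(\vartheta)>m(1+2K^2)$ for all $\vartheta$ and all $p\in Q$, the phase in (3.6) is nowhere stationary. Then $Y=O(\omega^{3/2})$, and the second bound improves to $C\omega$.

A sum rule follows. For $I[F]$, dominated convergence in (3.4) turns the $s$ integral into $\delta(\varepsilon_{p'}-\varepsilon_p)$. Therefore

$$
\lim_{\omega\to0}|\boldsymbol\Pi|\sum_n\int\Theta\,d\sigma^{(n)}=\Big\langle|\boldsymbol\pi_p(\vartheta)|\int\Theta\,d\sigma_{\rm el}\Big\rangle ,\tag{3.11}
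$$

where $d\sigma_{\rm el}$ is the exact elastic cross section at the instantaneous momenta. This also holds for $\Theta=1$. The lower bound follows from compactly supported $\Theta$. The upper bound follows from (2.10), (3.7), (3.9) and the field-free identity $-\mathrm{Im}(j_p,R_0j_p)=|\boldsymbol\pi_p|\sigma_{\rm el}$. Thus $\|f\|$ is of order one, and (3.10) bounds relative errors.

Let us proceed to rescattering. By (2.8) and (3.8), replacing $B_+$ by $B_\infty$ changes $Y$ by $o(\omega)$ in the mean. For $B=h\xi^{-3/2}B_\infty$ and any norm-continuous operator function $A(E)$ with compact support, we have in the mean

$$
A\,\mathcal Y[B]=\mathcal Y[A(\varepsilon_q(\vartheta))B]+o(1).\tag{3.12}
$$

To see this, first take $A=e^{i\tau E}A_0$, which shifts the time by $\tau$. Then $A\mathcal Y[B]=\mathcal Y[B_\omega]$, and by (2.6) $B_\omega\to e^{i\tau\varepsilon_q(\vartheta)}A_0B$ in the norm on the right of (3.8). Integration over $\tau$ gives (3.12) for functions with an integrable Fourier transform. Uniform approximation then gives the general case.

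Now take a continuous scalar cutoff $\chi(E)$, compactly supported in $E>m-\delta$ and equal to one on the range of $\varepsilon_q$. Applying (3.12) to $\chi$ and to $\chi\widetilde T$ shows that it holds for $\widetilde T$ too. The same argument applies to $e^{-iS_p/\omega}r_p$. Equation (3.9) becomes, in the mean,

$$
\widetilde\Phi=e^{-iS_p/\omega}[j_p+\omega T(\varepsilon_p)r_p]+\omega\,\mathcal Y[h\xi^{-3/2}T(\varepsilon_q(\vartheta))B_\infty]+o(\omega).\tag{3.13}
$$

Call a pair $(p',p)$ *forbidden* if $\varepsilon_{p'}(\vartheta)\ne\varepsilon_p(\vartheta)$ for all $\vartheta$, so that no single elastic collision connects the two states. Let $\Theta$ be supported on forbidden pairs with $p\in Q$. Repeated integration by parts shows that $j_p$ contributes less than any power of $\omega$ there. The term with $r_p$ contributes $o(\omega)$: approximate $T(\varepsilon_p)r_p$ by smooth functions of $\vartheta$, and use (2.10) and dominated convergence in $p$.

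By (2.8), the remaining amplitude is $\langle g\rangle$ with

$$
g(\vartheta)=\int_0^\infty d\xi\,h\sqrt{\frac{\omega M}{2\pi i\xi^3}}\;
e^{i[S_{p'}(\vartheta)-\xi M-S_p(\vartheta')]/\omega}\,[F(p',q;\vartheta)+O(\omega)]\,F(q,p;\vartheta').
$$

Insert this in (3.4) and integrate over $p$. In the factor $g(\vartheta+\omega s)$ write the emission phase as $\vartheta'+\omega s'$. Applying (3.3) in both $p$ and $p'$ bounds the integrand of the remaining $\xi,s,s'$ integrals by

$$
C\omega^2\,|h(\xi)|\,\xi^{-3/2}(1+|s|)^{-3/2}(1+|s'|)^{-3/2}.
$$

After division by $\omega^2$ we may therefore pass to the limit under the integrals. By (2.6) the phase tends to

$$
s[\varepsilon_{p'}(\vartheta)-\varepsilon_q(\vartheta)]+s'[\varepsilon_q(\vartheta')-\varepsilon_p(\vartheta')].
$$

The integrals over $s$ and $s'$ put both amplitudes on the energy shell. The second shell condition forces $\xi>2\xi_0$, where $h=1$. This gives the third result.

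*For $\Theta$ supported on forbidden pairs with $p\in Q$,*

$$
\begin{aligned}
&\lim_{\omega\to0}\frac1{\omega^2}\int d\mu(p)\,|\boldsymbol\Pi|\sum_n\int\Theta\,d\sigma^{(n)}\\
&\quad=\Big\langle\int_0^\infty\frac{d\xi}{\xi^3}\,M\,|\boldsymbol\pi_q(\vartheta)|\,|\boldsymbol\pi_q(\vartheta')|
\int d\Omega_1d\Omega_2\,\Theta\,\big|F(p',q;\vartheta)F(q,p;\vartheta')\big|^2\Big\rangle .
\end{aligned}\tag{3.14}
$$

Here $\vartheta'=\vartheta-\xi$. The vector $\boldsymbol\pi_p(\vartheta')$ has direction $\Omega_1$ and length $|\boldsymbol\pi_q(\vartheta')|$, while $\boldsymbol\pi_{p'}(\vartheta)$ has direction $\Omega_2$ and length $|\boldsymbol\pi_q(\vartheta)|$. The precession of the spin between the two collisions is contained in the bispinors $u_q$.

## IV. CROSS SECTIONS ON THE SCREENED COULOMB POTENTIAL FOR CIRCULAR, LINEAR AND ELLIPTIC POLARIZATIONS

Let $U$ be the exponentially screened Coulomb potential of a spherical nucleus of charge number $Z_a$, finite radius and bounded charge density. It is continuous and decreases exponentially. For $|E|>m$ the nonzero radial solutions oscillate without decay, so there are no embedded eigenvalues. Since $UR_0(\pm m)$ is compact, the thresholds are regular except at a discrete set of values of $Z_a$. Our results hold for all other values, and $F$ on the energy shell is the exact Mott amplitude of this potential. We take

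$$
\mathbf a=a_0(\mathbf e_1\cos\varphi+\zeta\mathbf e_2\sin\varphi),\qquad a_0=mK,\quad|\zeta|\le1 .
$$

To first order in $U$, $F=-u_{p'}^\dagger(\vartheta)u_p(\vartheta)\,\widehat U(\boldsymbol\pi_{p'}-\boldsymbol\pi_p)/4\pi$, where $\widehat U$ is the Fourier transform. On the energy shell its argument equals $\mathbf q_n=(\mathbf p'_\perp-\mathbf p_\perp,\lambda-\lambda')$. If this value is used to continue $F$ off the shell, (3.2) is exactly $f_n[U\Psi_p]$, the Born amplitude studied in Ref. [1].

For circular polarization, $\zeta=1$, define $\alpha_1\ge0$ and $\theta_1$ by

$$
\omega\alpha_1(\cos\theta_1,\sin\theta_1)=a_0(\mathbf p'_\perp/\lambda'-\mathbf p_\perp/\lambda).
$$

Then $\varepsilon_{p'}-\varepsilon_p=n\omega-\omega\alpha_1\cos\psi$, where $\psi=\vartheta-\theta_1$. Consider a compact set of pairs on which $\omega\alpha_1\ne0$. Write $F=F_1(\cos\psi)+F_2(\cos\psi)\sin\psi$. By Whitney's theorem on even functions [17], $F_{1,2}$ can be taken smooth on the real line. Replacing their argument by $(\Pi_0'-\Pi_0)/\omega\alpha_1$ gives an admissible $b$, for which (3.2) reduces to Bessel functions. For $|n|<\alpha_1$ we obtain, with the amplitude accurate in the sense of (3.10),

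$$
\frac{d\sigma^{(n)}}{d\Omega}\simeq\frac{|\boldsymbol\Pi'|}{|\boldsymbol\Pi|}
\left|\frac{F_++F_-}2J_n(\alpha_1)+i\,\frac{F_+-F_-}{2\sin\psi_0}J_n'(\alpha_1)\right|^2,\qquad\cos\psi_0=\frac n{\alpha_1}.\tag{4.1}
$$

Here $F_\pm=F(p',p;\theta_1\pm\psi_0)$ are the Mott amplitudes at the two phases at which the collision is elastic. This is the counterpart, to all orders in $Z_a$, of the circular-polarization formula of Ref. [1]. A nonrelativistic expression through two such elastic amplitudes was found in Ref. [9].

We finally show that the first bound in (3.10) is optimal for every $K>0$ and every $\zeta$, including linear polarization. For a central potential, the integral of $F^\dagger F$ over the final direction and that of $FF^\dagger$ over the initial direction both equal $\sigma_{\rm el}$ times the unit matrix. This follows from rotation and reflection symmetry. Hence

$$
\int d\Omega_1d\Omega_2\,|F(p',q;\vartheta)F(q,p;\vartheta')|^2=\sigma_{\rm el}(\varepsilon_q(\vartheta))\,\sigma_{\rm el}(\varepsilon_q(\vartheta')).
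$$

The integrand is analytic in the two directions. If the right side is nonzero, the integrand is therefore positive on a dense open set.

Take $\vartheta'=0$ and $\vartheta=\pi$. At both ends of the orbit $\boldsymbol\pi_{q\perp}^2=a_0^2(1+4\zeta^2/\pi^2)$, and

$$
M^2-m^2=a_0^2\Big(\frac{1+\zeta^2}2-\frac{4\zeta^2}{\pi^2}\Big)<a_0^2 .
$$

Thus the two collisions have the same energy $E_*$, and $\pi_{qz}=(m^2+\boldsymbol\pi_{q\perp}^2-M^2)/2M>0$. In particular $k_*=|\boldsymbol\pi_q|>a_0$.

Choose $\boldsymbol\pi_p(0)=\boldsymbol\pi_{p'}(\pi)=-k_*\mathbf e_1$. Then

$$
\lambda=\lambda'=E_*>m,\qquad \mathbf p_\perp=-(k_*-a_0)\mathbf e_1,\qquad\mathbf p'_\perp=-(k_*+a_0)\mathbf e_1 .
$$

Since $\lambda\ne m$, the momentum $\boldsymbol\pi_p$ never vanishes. Moreover

$$
|\mathbf p_\perp-\mathbf a(\varphi)|\le k_*\le|\mathbf p'_\perp-\mathbf a(\varphi)|,
$$

with equality on the left only at $\varphi=0$ and on the right only at $\varphi=\pi$. The pair is therefore forbidden.

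Suppose that $\sigma_{\rm el}(E_*)\ne0$. By continuity, (3.14) is positive for any $\Theta\ge0$ that equals one near this pair. Every $I[b]$ is smaller there than any power of $\omega$. If $Q$ and $Q'$ contain neighborhoods of $p$ and $p'$, then for every smooth periodic $b$ and all sufficiently small $\omega$,

$$
\int_Q\|f-I[b]\|^2_{Q'}\,d\mu(p)\ge c\,\omega^2 .\tag{4.2}
$$

No single-collision formula of the form (3.2) can improve the order of the mean error in (3.10).

## APPENDIX: THE VOLKOV PROPAGATOR NEAR THE SCATTERING CENTER

In the original gauge, the kernel of $-i\,\mathcal U$ for $t>t'$ is $[\gamma(i\partial-eA)+m]D\gamma_0$, where $D$ is the retarded Green function of the squared Dirac equation. Its form is known [11], and we recall the derivation.

Put $\tau=t-z$. Make a Fourier transformation in $\mathbf r_\perp$ and a Laplace transformation in $(t+z)/2$, with $\mathrm{Im}\,\lambda>0$. Then

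$$
\big[2i\lambda\partial_\tau-(\mathbf p_\perp-\mathbf a)^2-m^2-iN(d\mathbf a/d\tau)\big]\widehat D=\delta(\tau-\tau').
$$

Since $N(\mathbf a)N(\mathbf b)=0$, the solution for $\tau>\tau'$ is

$$
\widehat D=\frac1{2i\lambda}\Big[1+\frac{N(\Delta\mathbf a)}{2\lambda}\Big]
\exp\Big[-i(\tau-\tau')\frac{(\mathbf p_\perp-\bar{\mathbf a})^2+M^2}{2\lambda}\Big].
$$

Here $\Delta\mathbf a=\mathbf a(\varphi)-\mathbf a(\varphi')$, and $M,\bar{\mathbf a}$ refer to $[\varphi',\varphi]$. Apart from the spin factor, this is the free expression with mass $M$ and shifted momentum. In the spin factor, $1/2\lambda$ may be replaced by $i(\tau-\tau')^{-1}\partial/\partial M^2$. Inside the light cone we thus have

$$
D=\frac{e^{i\bar{\mathbf a}\cdot(\mathbf r-\mathbf r')}}{4\pi}\Big[\frac{MJ_1(M\rho)}\rho+\frac{iN(\Delta\mathbf a)}{2(\tau-\tau')}J_0(M\rho)\Big],\qquad
\rho^2=s^2-(\mathbf r-\mathbf r')^2,\tag{A1}
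$$

where $s=t-t'$. Passing to the gauge (2.1) multiplies the propagator kernel by $e^{-i\mathbf a(\varphi)\cdot\mathbf r+i\mathbf a(\varphi')\cdot\mathbf r'}$.

Let $\chi_s$ be a smooth function of $w/s$, equal to one for $w\le s/8$ and to zero for $w\ge s/4$. Define $\mathcal R=-i(\mathcal U-\chi_s\mathcal U\chi_s)$. The velocity operator is bounded, so $\|w^k\mathcal Uw^{-k}\|\le C_k(1+s)^k$. At fixed $\vartheta$, the $\omega$ derivatives of $W$ grow polynomially in $w$ and $s$. Duhamel's formula then gives

$$
\|(\partial_\omega^k\mathcal U)\,w^{-\nu}\|\le C(1+s)^\nu,\qquad k\le2,
$$

for some $\nu$. Each term of $\mathcal U-\chi_s\mathcal U\chi_s=(1-\chi_s)\mathcal U+\chi_s\mathcal U(1-\chi_s)$ has a factor supported in $w\ge s/8$. The exponential weights therefore give $\|\partial^k_\omega\mathcal R\|\le Ce^{-cs}$.

On the support of the two cutoffs $|\mathbf r-\mathbf r'|\le s/2$, so (A1) applies and both $\rho$ and $\tau-\tau'$ are comparable with $s$. We eliminate $\omega$ by writing

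$$
\varphi=\vartheta-\xi z/s,\qquad\varphi'=\vartheta-\xi-\xi z'/s .
$$

The mean of a periodic function over $[\varphi',\varphi]$ is a constant plus a difference quotient of a periodic function. Hence all derivatives of $M$ and $\bar{\mathbf a}$ of positive order are $O((1+\xi)^{-1})$. Consider the identity

$$
M(\varphi,\varphi')\rho-M(\vartheta,\vartheta')s=M(\varphi,\varphi')(\rho-s)-\xi\int_0^1(z\,\partial_1M+z'\partial_2M)\,dv ,\tag{A2}
$$

where the integral runs along the segment from $(\vartheta,\vartheta')$ to $(\varphi,\varphi')$. For $0\le\xi\le s$, the right side and all its derivatives $\partial_\xi^j(s\partial_s)^k$ are bounded by polynomials in $r,r'$.

Now use Hankel's representation $J_\nu(y)=y^{-1/2}\sum_\pm e^{\mp iy}h_\nu^\pm(y)$, in which all $(y\partial_y)^kh_\nu^\pm$ are bounded away from $y=0$. The space-time derivatives of $M\rho$ obey the same bounds as (A2). The kernel of $-i\chi_s\mathcal U\chi_s$ is therefore $\sum_\pm s^{-3/2}e^{\mp isM(\vartheta,\vartheta')}B_\pm$, where $B_\pm$ and the stated derivatives grow at most polynomially in $r,r'$. With the exponential weights these kernels have bounded Hilbert–Schmidt norms. This proves (2.7).

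Finally let $s\to\infty$ at fixed $\xi$. The $e^{-iM\rho}$ part of (A1) is asymptotic to

$$
-\frac{iM^{1/2}}{2(2\pi is)^{3/2}}\Big[1+\frac{N(\Delta\mathbf a)}{2M}\Big]e^{i\bar{\mathbf a}\cdot(\mathbf r-\mathbf r')-iM\rho}.
$$

By (A2) and (2.6), its spatial phase, including the gauge factor, tends to $\boldsymbol\pi_q(\vartheta)\cdot\mathbf r-\boldsymbol\pi_q(\vartheta')\cdot\mathbf r'$. The operator $i\partial-eA$ brings down the four-momentum $\pi_q(\vartheta)$. The spin factor is

$$
[\gamma\pi_q(\vartheta)+m]\Big[1+\frac{N(\Delta\mathbf a)}{2M}\Big]\gamma_0=\sum_{\rm spin}u_q(\vartheta)u_q^\dagger(\vartheta').
$$

Dominated convergence in the weighted Hilbert–Schmidt norm gives (2.8).

## REFERENCES

[1] T. R. Hovhannisyan, A. G. Markossian, and G. F. Mkrtchian, arXiv:quant-ph/9912059.

[2] F. V. Bunkin and M. V. Fedorov, Sov. Phys. JETP **22**, 844 (1966).

[3] M. M. Denisov and M. V. Fedorov, Sov. Phys. JETP **26**, 779 (1968).

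[4] C. Szymanowski, V. Véniard, R. Taïeb, A. Maquet, and C. H. Keitel, Phys. Rev. A **56**, 3846 (1997).

[5] N. M. Kroll and K. M. Watson, Phys. Rev. A **8**, 804 (1973).

[6] J. Z. Kamiński, J. Phys. A **18**, 3365 (1985).

[7] L. Rosenberg and F. Zhou, J. Phys. A **24**, 631 (1991).

[8] N. L. Manakov, A. F. Starace, A. V. Flegel, and M. V. Frolov, JETP Lett. **76**, 258 (2002).

[9] A. V. Flegel, M. V. Frolov, N. L. Manakov, A. F. Starace, and A. N. Zheltukhin, Phys. Rev. A **87**, 013404 (2013); arXiv:1211.3657.

[10] M. B. Erdoğan, M. Goldberg, and W. R. Green, Commun. Math. Phys. **367**, 241 (2019); arXiv:1706.05257.

[11] J. Schwinger, Phys. Rev. **82**, 664 (1951); T. W. B. Kibble, A. Salam, and J. Strathdee, Nucl. Phys. B **96**, 255 (1975).

[12] S. Zakowicz, J. Math. Phys. **46**, 032304 (2005); M. Boca and V. Florescu, Rom. J. Phys. **55**, 511 (2010).

[13] L. W. Garland, A. Jaroń, J. Z. Kamiński, and R. M. Potvliege, J. Phys. B **35**, 2861 (2002).

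[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] L. H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946).

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorems 7.7.1 and 7.7.5.

[17] H. Whitney, Duke Math. J. **10**, 159 (1943).
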